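# Tameness of accessible categories from a single colimit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberman and Rosický proved that, given a proper class of strongly compact cardinals, every accessible category with concrete directed colimits is tame. We give a short proof directly from the definitions. Write each local amalgam as a directed colimit of small objects, and form the product of the index posets. Label each point of this product with the small object that occurs there almost everywhere. The colimit of the resulting diagram is a global amalgam. The proof uses no logic and no theorem on images of accessible functors.

## 1. Statement and background

Let $\lambda$ be a regular cardinal. A poset is *$\lambda$-directed* if each subset of size $<\lambda$ has an upper bound. An object $A$ of a category $\mathcal K$ is *$\lambda$-presentable* if $\mathcal K(A,-)$ preserves $\lambda$-directed colimits. The category is *$\lambda$-accessible* if it has $\lambda$-directed colimits and a small full subcategory $\mathcal A$ of $\lambda$-presentable objects such that every object is the colimit of a $\lambda$-directed diagram in $\mathcal A$.

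For a functor $F:\mathcal K\to\mathbf{Set}$ we write $g\cdot x$ for $F(g)(x)$. When $F=\mathcal K(A,-)$, this is composition.

Fix a functor $U:\mathcal K\to\mathbf{Set}$. As in [LR, 4.1 and 5.1], a *type over $M$* is a pair $(f,a)$ with $f:M\to N$ and $a\in UN$. Types $(f,a)$ and $(f',a')$ over $M$ are *equivalent* if there are $h:N\to L$ and $h':N'\to L$ with
$$hf=h'f'\qquad\text{and}\qquad h\cdot a=h'\cdot a'.$$
The pair $(\mathcal K,U)$ is *$\kappa$-tame* if $(f,a)$ and $(f',a')$ are equivalent whenever $(fu,a)$ and $(f'u,a')$ are equivalent for all $u:X\to M$ with $X$ $\kappa$-presentable. It is *tame* if it is $\kappa$-tame for some regular $\kappa$.

**Theorem 1.** *Let $\mathcal K$ be $\lambda$-accessible, with $\mathcal A$ as above, and let $U:\mathcal K\to\mathbf{Set}$ preserve $\lambda$-directed colimits. Let $\mu$ be an infinite cardinal such that $\mathcal A$ has at most $\mu$ morphisms and $|UA|\le\mu$ for all $A\in\mathcal A$. Let $\kappa>\lambda$ be a regular cardinal such that*

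* *(a) $\theta^{<\lambda}<\kappa$ for all $\theta<\kappa$;*
* *(b) every proper $\kappa$-complete filter extends to a $\mu^+$-complete ultrafilter.*

*Then $(\mathcal K,U)$ is $\kappa$-tame.*

Any strongly compact $\kappa>\lambda+\mu$ satisfies (b) by definition, and satisfies (a) because it is inaccessible. An *accessible category with concrete directed colimits* is an accessible category that has directed colimits, together with a faithful $U$ preserving them. So Theorem 1 contains the theorem of Lieberman and Rosický.

**Corollary 2** ([LR, Theorem 5.2]). *If there is a proper class of strongly compact cardinals, then every accessible category with concrete directed colimits is tame.*

Theorem 1 also gives this conclusion under the weaker hypothesis of Brooke-Taylor and Rosický [BR], namely that for each $\mu$ some $\kappa_0$ satisfies (b). Indeed, $\kappa=(2^{\kappa_0+\lambda})^+$ then satisfies both (a) and (b).

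We do not use faithfulness of $U$, arbitrary directed colimits, or the standing amalgamation and joint embedding assumptions of [LR]. Without amalgamation, "equivalent" still means the relation displayed above, which need not be transitive.

### Previous proofs

Boney [B, Theorem 4.5] proved tameness for abstract elementary classes (AECs) below a strongly compact cardinal, extending work of Makkai and Shelah [MS]. He takes an ultraproduct of the local witnesses of equivalence. To keep this ultraproduct in the class, he uses Shelah's presentation theorem and Łoś's theorem for $L_{\kappa,\omega}$. A version for $\mu$-AECs appears in [BGLRV, §5].

Lieberman and Rosický apply the Makkai–Paré theorem on powerful images [MP, 5.5.1] to a functor between two auxiliary accessible categories. Their deduction is short because the cited theorem contains the difficulty.

Brooke-Taylor and Rosický [BR] reprove the Makkai–Paré theorem under the weaker hypothesis above. Their proof has three stages:

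1. Use accessibility theorems for comma categories and pseudopullbacks to turn the powerful image into a full image.
2. Present that image as the class of reducts of models of an infinitary theory.
3. Apply the infinitary Łoś theorem, or an elementary embedding of the universe together with an absoluteness argument.

Boney and Lieberman [BL] obtain level-by-level refinements using the same reduction and infinitary compactness. Boney and Unger [BU, Corollary 4.14] show that the hypothesis of [BR] is necessary for all AECs to be tame.

### What is new

The contribution is the proof. We keep the known idea of taking an ultraproduct of local witnesses, but construct that ultraproduct inside $\mathcal K$ as one explicit $\lambda$-directed colimit (Lemma 3). There is then no need to prove that it belongs to $\mathcal K$. This removes the auxiliary categories, the translation into logic, and Łoś's theorem.

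The product of index posets is borrowed from the classical proof that products of sets distribute over directed colimits (see [KS, §3.1]). To my knowledge, it has not been used to prove tameness before.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4, which is not needed for it, derives the large-cardinal part of the Makkai–Paré theorem from the same construction.

### Facts used

We use only the following elementary facts about colimits. Let $D$ be a directed diagram, with transition maps $D(p,q)$ and colimit maps $c(p):D(p)\to L$. If $F:\mathcal K\to\mathbf{Set}$ preserves this colimit, then the description of directed colimits of sets gives:

* **(C1)** Every element of $FL$ has the form $c(p)\cdot y$.
* **(C2)** $c(p)\cdot y=c(p')\cdot y'$ if and only if $D(p,q)\cdot y=D(p',q)\cdot y'$ for some $q\ge p,p'$.

Since limits of size $<\kappa$ commute with $\kappa$-directed colimits of sets, we also have:

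* **(C3)** For regular $\kappa$, the colimit of a diagram of size $<\kappa$ of $\kappa$-presentable objects is $\kappa$-presentable [AR, 1.16].

## 2. The construction

Let $\mathcal K$ be $\lambda$-accessible, and let $\mathcal A$ have at most $\mu$ morphisms, with $\mu$ infinite. Call $F:\mathcal K\to\mathbf{Set}$ *bounded* if it preserves $\lambda$-directed colimits and $|FA|\le\mu$ for all $A\in\mathcal A$. The functors $\mathcal K(A,-)$ with $A\in\mathcal A$ are bounded, as is the functor $U$ of Theorem 1.

Fix a $\mu^+$-complete ultrafilter on a set $I$, to which "almost all" refers. Any function from $I$ to a set of size $\le\mu$ takes a single value at almost all $i$.

**Lemma 3.** *Let $(L_i)_{i\in I}$ be objects of $\mathcal K$. There is an object $L$ with the following property. For each bounded $F$, every family $x_i\in FL_i$ defined for almost all $i$ determines an element $[x_i]\in FL$, in such a way that:*

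* *(i) $[x_i]=[x'_i]$ if and only if $x_i=x'_i$ for almost all $i$.*
* *(ii) For any object $N$ and morphisms $h_i:N\to L_i$, there is $h:N\to L$ such that $h\cdot x=[h_i\cdot x]$ for all bounded $F$ and all $x\in FN$.*

*Proof.* **The object.** Write $L_i$ as the colimit of a $\lambda$-directed diagram $D_i:P_i\to\mathcal A$, with colimit maps $c_i(t):D_i(t)\to L_i$. The poset $P=\prod_iP_i$, ordered coordinatewise, is $\lambda$-directed. Since $\mathcal A$ has at most $\mu$ morphisms, for $p\le q$ in $P$ we may define $D(p)$ and $D(p,q)$ by
$$D(p)=D_i(p_i),\qquad D(p,q)=D_i(p_i,q_i)\qquad\text{for almost all }i.$$
Any finitely many of these equations hold at a common $i$, so $D:P\to\mathcal A$ is a functor. Let $L$ be its colimit in $\mathcal K$, with colimit maps $c(p)$.

**The elements.** Say that $(p,y)$, with $p\in P$ and $y\in FD(p)$, *represents* $(x_i)$ if
$$D_i(p_i)=D(p)\quad\text{and}\quad x_i=c_i(p_i)\cdot y\qquad\text{for almost all }i.$$
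Every family has a representative. Indeed, by (C1) write $x_i=c_i(p_i)\cdot y_i$, taking $p_i$ arbitrary where $x_i$ is undefined. Almost all $y_i$ lie in $FD(p)$, which has size $\le\mu$, so almost all of them equal a single $y$.

If $(p,y)$ and $(p',y')$ represent $(x_i)$ and $(x'_i)$, then
$$
\begin{aligned}
&x_i=x'_i\ \text{ for almost all } i\\
\iff\ &\text{for almost all } i\ \ \exists q_i\ge p_i,p'_i:\quad D_i(p_i,q_i)\cdot y=D_i(p'_i,q_i)\cdot y'\\
\iff\ &\exists q\ge p,p':\quad D(p,q)\cdot y=D(p',q)\cdot y'\\
\iff\ &c(p)\cdot y=c(p')\cdot y'.
\end{aligned}
$$
The first and last equivalences are (C2). The middle one is the definition of $D$; at the exceptional indices, take $q_i$ to be any upper bound of $p_i,p'_i$. Hence $[x_i]:=c(p)\cdot y$ is well defined and satisfies (i).

**The morphisms.** Let $A\in\mathcal A$, $g_i:A\to L_i$ and $z\in FA$. If $(p,g)$ represents $(g_i)$ for the functor $\mathcal K(A,-)$, then $(p,g\cdot z)$ represents $(g_i\cdot z)$ for $F$. Therefore
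$$[g_i]\cdot z=[g_i\cdot z].\tag{$*$}$$

Now write $N$ as a $\lambda$-directed colimit $(n_s:A_s\to N)$ of objects of $\mathcal A$. The morphisms $[h_in_s]:A_s\to L$ form a cocone, by $(*)$ with $F=\mathcal K(A_s,-)$ and $z$ a transition map $A_s\to A_t$. So there is $h:N\to L$ with $hn_s=[h_in_s]$ for all $s$. By (C1), any $x\in FN$ has the form $n_s\cdot z$, and $(*)$ gives
$$h\cdot x=[h_in_s]\cdot z=[h_i\cdot x].\qquad\square$$

## 3. Proof of Theorem 1

Let $(f:M\to N,\ a)$ and $(f':M\to N',\ a')$ be types whose restrictions along every morphism from a $\kappa$-presentable object are equivalent. Write $M$ as a $\lambda$-directed colimit $(m_s:A_s\to M)_{s\in S}$ of objects of $\mathcal A$. Let $I$ be the set of subsets of $S$ of size $<\kappa$.

**Local amalgams.** Each $i\in I$ lies in a $\lambda$-directed subset $T\subseteq S$ of size $<\kappa$. To find $T$, adjoin an upper bound for each subset of size $<\lambda$, and repeat $\lambda$ times, taking unions at limits. The size stays below $\kappa$ by (a) and the regularity of $\kappa>\lambda$.

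By (C3), $X=\operatorname{colim}_{s\in T}A_s$ is $\kappa$-presentable. Every $m_s$ with $s\in i$ factors through the induced map $X\to M$. Our assumption therefore gives $h_i:N\to L_i$ and $h'_i:N'\to L_i$ with
$$h_i\cdot a=h'_i\cdot a'\qquad\text{and}\qquad h_ifm_s=h'_if'm_s\quad\text{for all }s\in i.$$

**The global amalgam.** Since $\kappa$ is regular, the sets $\{i\in I:i\supseteq j\}$, for $j\in I$, generate a proper $\kappa$-complete filter. By (b), extend it to a $\mu^+$-complete ultrafilter. Each $s\in S$ then belongs to almost all $i$.

Apply Lemma 3 to $(L_i)$, and let $h:N\to L$ and $h':N'\to L$ be given by (ii). By (i),
$$h\cdot a=[h_i\cdot a]=[h'_i\cdot a']=h'\cdot a',$$
and for every $s\in S$,
$$hfm_s=[h_ifm_s]=[h'_if'm_s]=h'f'm_s.$$
The $m_s$ form a colimit cocone, so $hf=h'f'$. Thus the two types are equivalent. $\square$

## 4. Powerful images

The *powerful image* of a functor $G:\mathcal K\to\mathcal L$ is the full subcategory of objects of $\mathcal L$ that admit a monomorphism into some $GK$. The proof in [LR] rests on the following closure property, due to [MP, 5.5.1] and [BR]. It too follows from the construction of Section 2.

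**Proposition 4.** *Let $\mathcal K$ and $\mathcal L$ be $\lambda$-accessible, witnessed by $\mathcal A$ and $\mathcal B$, and let $G:\mathcal K\to\mathcal L$ preserve $\lambda$-directed colimits. Let $\mu$ be an infinite cardinal bounding the number of morphisms of $\mathcal A$ and each $|\mathcal L(B,GA)|$, for $A\in\mathcal A$ and $B\in\mathcal B$. If $\kappa\ge\lambda$ is regular and satisfies (b), then the powerful image of $G$ is closed under $\kappa$-directed colimits in $\mathcal L$.*

*Proof.* Let $(k_i:Y_i\to Y)_{i\in I}$ be a $\kappa$-directed colimit, and let $e_i:Y_i\to GL_i$ be monomorphisms. The tails $\{i:i\ge j\}$ generate a proper $\kappa$-complete filter. Extend it by (b), and construct $L$ as in Lemma 3. The functors $\mathcal L(B,G-)$ with $B\in\mathcal B$ are bounded.

Let $u:B\to Y$ with $B\in\mathcal B$. By (C1), $u=k_iu_i$ for a family $u_i:B\to Y_i$ defined on a tail and compatible with the transition maps. By (C2), any two such families agree on a tail. So
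$$\varphi(u):=[e_iu_i]:B\to GL$$
is well defined. For $w:B'\to B$ in $\mathcal B$ we have $\varphi(uw)=\varphi(u)w$, because if $(p,y)$ represents $(e_iu_i)$, then $(p,yw)$ represents $(e_iu_iw)$.

Write $Y$ as a $\lambda$-directed colimit $(b_s:B_s\to Y)$ of objects of $\mathcal B$. The cocone $(\varphi(b_s))$ induces $e:Y\to GL$. Every $u$ as above factors through some $b_s$, so $eu=\varphi(u)$.

Suppose $eu=eu'$, where $u,u':B\to Y$ and $B\in\mathcal B$. By (i), $e_iu_i=e_iu'_i$ for some $i$. Then $u_i=u'_i$, and so $u=u'$. Every object of $\mathcal L$ is a colimit of objects of $\mathcal B$, so $e$ is a monomorphism. $\square$

## References

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[B] W. Boney, Tameness from large cardinal axioms, *J. Symb. Logic* 79 (2014), 1092–1119. arXiv:1303.0550.

[BGLRV] W. Boney, R. Grossberg, M. Lieberman, J. Rosický and S. Vasey, $\mu$-Abstract elementary classes and other generalizations, *J. Pure Appl. Algebra* 220 (2016), 3048–3066. arXiv:1509.07377.

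[BL] W. Boney and M. Lieberman, Tameness, powerful images, and large cardinals, *J. Math. Logic* 21 (2021). arXiv:1902.10212.

[BR] A. Brooke-Taylor and J. Rosický, Accessible images revisited, *Proc. Amer. Math. Soc.* 145 (2017), 1317–1327. arXiv:1506.01986.

[BU] W. Boney and S. Unger, Large cardinal axioms from tameness in AECs, *Proc. Amer. Math. Soc.* 145 (2017), 4517–4532. arXiv:1509.01191.

[KS] M. Kashiwara and P. Schapira, *Categories and Sheaves*, Springer, 2006.

[LR] M. Lieberman and J. Rosický, Classification theory for accessible categories, *J. Symb. Logic* 81 (2016), 151–165. arXiv:1404.2528.

[MP] M. Makkai and R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemp. Math. 104, AMS, 1989.

[MS] M. Makkai and S. Shelah, Categoricity of theories in $L_{\kappa\omega}$, with $\kappa$ a compact cardinal, *Ann. Pure Appl. Logic* 47 (1990), 41–97.
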